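\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Circular $\beta$-Ensembles: Monotonicity in the Number of Particles\\ and Domination by the $\Sine$ Process}
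\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the local statistics of the circular $\beta$-ensemble depend on the number $N$ of particles. We prove that, for every $\beta>0$, they approach the $\Sine$ process monotonically. At unit density, the expectation of any submodular function of the counting function, on a window of length at most $N$, does not decrease when $N$ is replaced by $N+1$. In particular the number variance, the gap probability and the variance of each level spacing increase strictly with $N$, and their values for $\Sine$ are upper bounds at every finite size. For independent points this is a classical inequality of Hoeffding. The proof uses a random Blaschke product which carries the ensembles of sizes $N$ and $N+1$ simultaneously, a closed loop equation for its phase, and an interpolation along the characteristics of that equation.
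\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Circular $\beta$-ensembles}

Fix $\beta>0$. The \emph{circular $\beta$-ensemble} of size $N$, written $\mathrm{C}\beta\mathrm{E}_N$, is the law of $N$ points $e^{\ri\omega_1},\dots,e^{\ri\omega_N}$ whose angles have density
\begin{equation}\label{e:density}
\frac1{Z_{N,\beta}}\prod_{1\le j<k\le N}|e^{\ri\omega_j}-e^{\ri\omega_k}|^\beta,\qquad \omega_1,\dots,\omega_N\in[0,2\pi).
\end{equation}
For $\beta=1,2,4$ these are the eigenvalues of Dyson's orthogonal, unitary and symplectic circular ensembles \cite{Dy}. We unwind the circle and rescale to unit density:
\[
\Xi_N=\Big\{\frac{N\omega_j}{2\pi}+Nk:\ 1\le j\le N,\ k\in\bZ\Big\},\qquad h_N(x)=|\Xi_N\cap(0,x]|,\quad x\ge0.
\]
The point process $\Xi_N$ is stationary and $N$-periodic, and $\bE[h_N(x)]=x$. We call $h_N$ its \emph{counting function}.

Killip and Stoiciu \cite{KS} proved that $\Xi_N$ has a limit. It was identified in \cite{Na,VV17} with the $\Sine$ process of Valk\'o and Vir\'ag \cite{VV09}. We will use the following facts from these papers.

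\begin{theorem}\label{t:limit}
As $N\to\infty$, $\Xi_N$ converges in law, for the vague topology, to a simple stationary point process $\Xi_\infty$, the $\Sine$ process rescaled to unit density. Its counting function $h_\infty$ satisfies $\bE[h_\infty(x)]=x$, and $h_\infty(x)$ has finite moments of all orders.
\end{theorem}

In the degenerate case $\beta=0$ the points are independent. For $s\le N$ the count $h_N(s)$ is then binomial with parameters $N$ and $s/N$, and its limit is Poisson. This convergence is monotone: by a theorem of Hoeffding \cite{Ho}, $\bE[F(h_N(s))]$ is nondecreasing in $N$ for every convex function $F$. Thus the Poisson law is both an approximation to the binomial law and a bound for it, with no error term.

It is natural to ask whether the same is true of interacting points: does the convergence to $\Sine$ take place from one side? Asymptotic expansions for $\beta=1,2,4$ point in this direction, see Section \ref{s:related}. To our knowledge, monotonicity in $N$ has not been established for any $\beta>0$, the unitary group included. We prove it for all $\beta>0$ and all $N$, jointly for any number of intervals.

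\subsection{Notations}

We write $\bD$ for the open unit disc, $x_+=\max\{x,0\}$, and $\lfloor x\rfloor$ for the integer part of $x$. On vectors, $\lfloor\cdot\rfloor$, $\vee$ and $\wedge$ act coordinatewise, and $\mathbf 1=(1,\dots,1)$. For $\mathbf x=(x_1,\dots,x_m)$ we put $h_N(\mathbf x)=(h_N(x_1),\dots,h_N(x_m))$.

For $\varphi:\bZ^m\to\bR$ let $\Delta_i\varphi(\mathbf n)=\varphi(\mathbf n+\mathbf e_i)-\varphi(\mathbf n)$, where $\mathbf e_i$ is the $i$-th coordinate vector. We denote by $\cL_m$ the set of functions such that
\begin{equation}\label{e:class}
\varphi(\mathbf n+\mathbf 1)=\varphi(\mathbf n),\qquad \Delta_i\Delta_j\varphi(\mathbf n)\le0\quad\text{for all }\mathbf n\in\bZ^m\text{ and }i\ne j.
\end{equation}
The first condition says that $\varphi(h_N(\mathbf x))$ depends only on the numbers of points between the $x_i$. The second is \emph{submodularity}. These functions are $L$-convex in the terminology of \cite{Mu}. The set $\cL_m$ is a convex cone, and it contains $F(n_j-n_i)$ for every convex $F:\bZ\to\bR$.

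\subsection{Main results}

Our main result compares the ensembles of two consecutive sizes.

\begin{theorem}\label{t:main}
Fix $\beta>0$ and $N\ge1$. For any $0\le x_1<x_2<\dots<x_m\le N$ and any $\varphi\in\cL_m$,
\begin{equation}\label{e:main}
\bE[\varphi(h_N(\mathbf x))]\le\bE[\varphi(h_{N+1}(\mathbf x))].
\end{equation}
If $\varphi$ has at most polynomial growth, then these expectations increase to $\bE[\varphi(h_\infty(\mathbf x))]$ as $N\to\infty$.
\end{theorem}

For a single interval no growth condition is needed, and we can describe the cases of equality.

\begin{theorem}\label{t:count}
Fix $\beta>0$, $N\ge1$ and $0<s\le N$. For every convex $F:\bZ_{\ge0}\to\bR$,
\begin{equation}\label{e:count}
\bE[F(h_N(s))]\le\bE[F(h_{N+1}(s))]\le\bE[F(h_\infty(s))],
\end{equation}
and the last term, which may be infinite, is the limit of the first as $N\to\infty$. The first inequality is strict unless $F$ is affine on $\{0,1,\dots,N+1\}$.
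\end{theorem}

\begin{remark}
Take $F(n)$ to be $(n-s)^2$, $(1-n)_+$ or $z^n$ with $z>0$, $z\neq1$. We find that the number variance, the gap probability and the generating function,
\[
\Var[h_N(s)],\qquad \bP(h_N(s)=0),\qquad \bE[z^{h_N(s)}],
\]
increase strictly with $N\ge s$. Every upper bound on these quantities for $\Sine$ therefore holds, with the same constants, for all $N\ge s$. This applies to the large gap estimate of \cite{VV10}. The overcrowding estimate of \cite{HV} transfers through $\bP(h_N(s)>k)\le\bE[(h_\infty(s)-k)_+]$.
\end{remark}

Next we consider level spacings. Label the points of $\Xi_N$ in increasing order as $(X_j)_{j\in\bZ}$, with $X_0\le0<X_1$. The \emph{$k$-th spacing} is $S_{N,k}=X_{J+k}-X_J$, where $J$ is independent of $\Xi_N$ and uniform on $\{1,\dots,N\}$. Equivalently, it is the position of the $k$-th positive point under the Palm measure of $\Xi_N$. The latter description also defines $S_{\infty,k}$.

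\begin{corollary}\label{c:spacing}
Fix $\beta>0$ and $1\le k\le N$. For every convex $F:(0,\infty)\to\bR$,
\[
\bE[F(S_{N,k})]\le\bE[F(S_{N+1,k})]\le\bE[F(S_{\infty,k})],
\]
where the expectations may equal $+\infty$. Moreover $\Var[S_{N,k}]<\Var[S_{N+1,k}]$.
\end{corollary}

Theorem \ref{t:main} also covers statistics which involve all subintervals of a window at once. We define the \emph{discrepancy}
\[
D_N(s)=\sup_{0\le x\le y\le s}\big|h_N(y)-h_N(x)-(y-x)\big|.
\]

\begin{corollary}\label{c:disc}
Fix $\beta>0$ and $0<s\le N$. For every nondecreasing convex $F:[0,\infty)\to\bR$,
\[
\bE[F(D_N(s))]\le\bE[F(D_{N+1}(s))]\le\bE[F(D_\infty(s))].
\]
\end{corollary}

\begin{remark}
The window in Theorem \ref{t:main} cannot be enlarged to $[0,N+1]$. Indeed $h_{N+1}(N+1)$ is deterministic, while $h_N(N+1)=N+h_N(1)$ is not when $N\ge2$.

Nor can submodularity be replaced by convexity. Let $\beta=2$ and
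\[
L_N=2h_N(1/2)-h_N(0)-h_N(1)=\sum_{X\in\Xi_N}w(X),
\]
where $w$ equals $1$ on $(0,1/2]$, equals $-1$ on $(1/2,1]$, and vanishes elsewhere. Then $L_1^2=1$. The pair correlation function of $\Xi_2$ is $(1-\cos\pi x)/2$ for $0<|x|<2$, so
\[
\bE[L_2^2]=1-\frac12\Big|\int w(x)e^{\ri\pi x}\rd x\Big|^2=1-\frac2{\pi^2}<\bE[L_1^2].
\]
\end{remark}

\subsection{Related results}\label{s:related}

Finite size effects in circular ensembles have attracted interest because of the zeros of the Riemann zeta function, which at a given height are modelled by a unitary matrix of finite size \cite{KeSn,BBLM}. The leading corrections to the spacing distributions for $\beta=1,2,4$ were computed in \cite{FM,BFM}. The closest work to ours is that of Forrester and Shen \cite{FS}. For $\beta=1,2,4$ they expressed the leading correction through a second derivative of the limit. In terms of $E_N(s)=\bE[z^{h_N(s)}]$, $0\le z\le1$, their relation reads
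\begin{equation}\label{e:FS}
E_N(s)=E_\infty(s)-\frac{s^2}{6\beta N^2}E_\infty''(s)+O(N^{-4}).
\end{equation}
They gave evidence that such relations hold for all $\beta$, and proved the analogue for the two-point function when $\beta$ is even. Since $E_\infty$ is convex, \eqref{e:FS} determines the sign of the leading correction. It does not compare two given sizes.

For general $\beta$, Valk\'o and Vir\'ag \cite{VV20} coupled $\mathrm{C}\beta\mathrm{E}_N$ with $\Sine$ and obtained a rate of convergence. Estimates for the number variance which are uniform in $N$ were proved in \cite{NV,FTW}. Large gap asymptotics including the constant term, for finite $N$ and in the limit, were recently obtained in \cite{Gap}. These results contain error terms or unspecified constants, and so do not order the ensembles. For $\beta=2$ and one interval, the comparison with $N=\infty$ can also be deduced from the determinantal structure, because the sine kernel is the entrywise product of the finite $N$ kernel and a positive definite kernel with unit diagonal. This observation does not apply to consecutive sizes or to other $\beta$.

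Our proof starts from the description of $\mathrm{C}\beta\mathrm{E}_N$ by independent Verblunsky coefficients, due to Killip and Nenciu \cite{KN}, and from phase functions as in \cite{KS}. Biasing the spectral measure by the weight of an atom, which we do in Lemma \ref{l:palm}, was studied in \cite{VV23}. Loop equations usually come from integration by parts in the eigenvalues and form an infinite hierarchy \cite{Jo,BH}. We integrate by parts in one spectral weight, and the resulting equation is closed. In this respect it resembles the equation of Bloemendal and Vir\'ag \cite{BV} for spiked matrices at the soft edge. Finally, comparing two laws by an interpolation whose derivative involves only mixed second derivatives is the method of Slepian and Kahane \cite{Sl,Ka}; see \cite{MS} for the associated stochastic orders.

\subsection{Organization of the paper}

In Section \ref{s:blaschke} we realize the ensembles of sizes $N$ and $N+1$ through one random Blaschke product. In Section \ref{s:palm} we find the law of its phase as seen from a fixed point, and in Section \ref{s:loop} we derive the loop equation. Section \ref{s:interp} contains the interpolation between the two sizes and the proof of Theorem \ref{t:main}. The strict inequality in Theorem \ref{t:count} is proved in Section \ref{s:strict}, and the two corollaries in Section \ref{s:cor}.

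\section{Loop equation for the phase function}

Throughout this section $\beta>0$ and $N\ge1$ are fixed.

\subsection{A random Blaschke product}\label{s:blaschke}

Let $\omega_1,\dots,\omega_{N+1}$ have the density \eqref{e:density} of size $N+1$. Let $(q_1,\dots,q_{N+1})$ be an independent Dirichlet vector with all parameters equal to $\beta/2$. The \emph{Schur function} $f$ of the measure $\sum_jq_j\delta_{e^{\ri\omega_j}}$ is defined by
\begin{equation}\label{e:schur}
\frac{1+zf(z)}{1-zf(z)}=\sum_{j=1}^{N+1}q_j\frac{e^{\ri\omega_j}+z}{e^{\ri\omega_j}-z}.
\end{equation}
It is a Blaschke product of degree $N$. The Schur algorithm
\begin{equation}\label{e:alg}
f_0=f,\qquad f_k(z)=\frac{\alpha_k+zf_{k+1}(z)}{1+\bar\alpha_kzf_{k+1}(z)}\quad(0\le k\le N-1),\qquad f_N=\alpha_N,
\end{equation}
parametrizes all Blaschke products of degree $N$ by $(\alpha_0,\dots,\alpha_N)\in\bD^N\times\del\bD$. By Geronimus' theorem, the $\alpha_k$ are the Verblunsky coefficients of the measure; see \cite{Si} for these facts. Their law was found by Killip and Nenciu \cite{KN}.

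\begin{theorem}\label{t:KN}
The variables $\alpha_0,\dots,\alpha_N$ are independent. For $k\le N-1$, $\alpha_k$ has density proportional to $(1-|\alpha|^2)^{\beta(N-k)/2-1}$ on $\bD$, and $\alpha_N$ is uniform on $\del\bD$.
\end{theorem}

The theorem also holds for $N=0$, where $f$ is a uniform unimodular constant.

\begin{lemma}\label{l:f}
The random function $f$ has the following properties.
\begin{enumerate}
\item[(i)] For each $c\in\bR$, both $e^{\ri c}f(z)$ and $f(e^{\ri c}z)$ have the law of $f(z)$.
\item[(ii)] The solutions of $zf(z)=1$ form a $\mathrm{C}\beta\mathrm{E}_{N+1}$, and the solutions of $f(z)=1$ form a $\mathrm{C}\beta\mathrm{E}_{N}$.
\item[(iii)] Every nonempty open set of Blaschke products of degree $N$, in the topology of uniform convergence on $\del\bD$, has positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:alg}, the two functions in (i) have parameters $e^{\ri c}\alpha_k$ and $e^{\ri kc}\alpha_k$ respectively. So (i) follows from Theorem \ref{t:KN}.

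The solutions of $zf(z)=1$ are the poles $e^{\ri\omega_j}$ of \eqref{e:schur}. By \eqref{e:alg}, the equation $f(z)=1$ is equivalent to
\[
z\,\frac{1-\bar\alpha_0}{1-\alpha_0}\,f_1(z)=1.
\]
By Theorem \ref{t:KN}, $f_1$ is independent of $\alpha_0$ and has the law of the Schur function of the ensemble of size $N$. This law is unchanged by the unimodular factor, by (i). This proves (ii).

For (iii), the parameters have a positive density on $\bD^N\times\del\bD$, and $f$ depends continuously on them.
\end{proof}

We define the continuous \emph{phase functions} $\chi$ and $\psi$ on $\bR$ by
\[
f(e^{\ri\theta})=e^{\ri\chi(\theta)},\qquad \chi(0)\in[0,2\pi),\qquad \psi(\theta)=\chi(\theta)+\theta.
\]
The derivative $\chi'$ is the sum of the Poisson kernels of the zeros of $f$. In particular $\chi$ is smooth, $\chi'>0$, and $\chi(\theta+2\pi)=\chi(\theta)+2\pi N$. On the unit circle, \eqref{e:schur} becomes
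\begin{equation}\label{e:cot}
\cot\frac{\psi(\theta)}2=\sum_{j=1}^{N+1}q_j\cot\frac{\theta-\omega_j}2.
\end{equation}
Comparing residues gives $q_j=1/\psi'(\omega_j)$.

\subsection{The phase function seen from a point}\label{s:palm}

For $\tau\in\bR$ let $\psi_\tau(\theta)=\psi(\tau+\theta)-\psi(\tau)$.

\begin{lemma}\label{l:palm}
Fix $\tau\in\bR$. Modulo $2\pi$, the variable $\chi(\tau)$ is uniform and independent of $\psi_\tau$. The function $\psi_\tau$ has the law of the continuous increasing function $\tilde\psi$ determined by $\tilde\psi(0)=0$ and
\begin{equation}\label{e:palm}
\cot\frac{\tilde\psi(\theta)}2=q\cot\frac\theta2+(1-q)R(\theta).
\end{equation}
Here $q$ has density proportional to $q^{\beta/2}(1-q)^{\beta N/2-1}$ on $(0,1)$, and $R$ is a random function independent of $q$. It is a convex combination of $N$ functions $\cot\frac{\theta-\tilde\omega_j}2$ with $\tilde\omega_j\notin2\pi\bZ$.
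\end{lemma}

\begin{proof}
Multiplying $f$ by $e^{\ri c}$ adds $c$ to $\chi(\tau)$ modulo $2\pi$ and leaves $\psi_\tau$ unchanged. So the first claim follows from Lemma \ref{l:f}(i).

Let $G$ be a bounded measurable functional. By Lemma \ref{l:f}(i), $\bE[G(\psi_\tau)]$ does not depend on $\tau$. We average over $\tau\in[0,2\pi)$ and change variables to $c=\psi(\tau)$ modulo $2\pi$:
\[
\bE[G(\psi_\tau)]=\frac1{2\pi}\int_0^{2\pi}\bE\Bigg[\sum_{\substack{\sigma\in[0,2\pi)\\ \psi(\sigma)\in c+2\pi\bZ}}\frac{G(\psi_\sigma)}{\psi'(\sigma)}\Bigg]\rd c.
\]
Since $e^{-\ri c}f$ has the law of $f$, the inner expectation does not depend on $c$. We evaluate it at $c=0$ and use exchangeability:
\[
\bE[G(\psi_\tau)]=\bE\Big[\sum_{j=1}^{N+1}q_jG(\psi_{\omega_j})\Big]=\bE\big[(N+1)q_1G(\psi_{\omega_1})\big].
\]
By \eqref{e:cot}, the function $\psi_{\omega_1}$ satisfies \eqref{e:palm} with
\[
q=q_1,\qquad R(\theta)=\sum_{j=2}^{N+1}\frac{q_j}{1-q_1}\cot\frac{\theta+\omega_1-\omega_j}2.
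\]
The variable $q_1$ has the $\mathrm{Beta}(\beta/2,\beta N/2)$ law. It is independent of the angles and of the ratios $q_j/(1-q_1)$, $j\ge2$. Biasing by $(N+1)q_1$ preserves this independence and produces the stated density.
\end{proof}

\subsection{Loop equation}\label{s:loop}

The next identity eliminates the derivative of the phase from an expectation. It is the only point where we use the precise form of the interaction.

\begin{proposition}\label{p:loop}
Let $\theta_1,\dots,\theta_m\in\bR$ be distinct modulo $2\pi$, and write $\chi_j=\chi(\theta_j)$, $\psi_j=\psi(\theta_j)$. Let $G\in C^1(\bR^m)$ satisfy $G(\mathbf u+2\pi\mathbf 1)=G(\mathbf u)$. Then, for each $i$,
\begin{equation}\label{e:loop}
\bE\big[(\chi'(\theta_i)-N)\,G(\chi_1,\dots,\chi_m)\big]=\frac4\beta\sum_{j:j\ne i}\bE\big[K_{ij}\,\del_jG(\chi_1,\dots,\chi_m)\big],
\end{equation}
where
\begin{equation}\label{e:K}
K_{ij}=\frac{\sin\frac{\chi_j-\chi_i}2\,\sin\frac{\psi_j-\psi_i}2}{\sin\frac{\theta_j-\theta_i}2}=-K_{ji}.
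\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:palm} with $\tau=\theta_i$. By the periodicity of $G$, we may assume that
\[
\chi_j=\xi+\tilde\psi(\theta_j-\theta_i)-(\theta_j-\theta_i),\qquad \chi'(\theta_i)=\tilde\psi'(0)-1=\frac{1-q}q,
\]
where $\xi$ is uniform on $[0,2\pi)$ and $\xi,q,R$ are independent. We condition on $\xi$ and $R$, and regard $H(q)=G(\chi_1,\dots,\chi_m)$ as a function of $q\in(0,1)$. It is bounded, since the $\chi_j$ stay in a fixed compact set.

Let $\theta\notin2\pi\bZ$ be a point which is not a pole of $R$. The number $\lfloor\tilde\psi(\theta)/2\pi\rfloor$ is determined by the poles of $R$ and does not depend on $q$. Hence $\tilde\psi(\theta)$ is smooth in $q$, and differentiating \eqref{e:palm} gives
\[
-\frac{(1-q)\,\del_q\tilde\psi(\theta)}{2\sin^2(\tilde\psi(\theta)/2)}=(1-q)\Big(\cot\frac\theta2-R(\theta)\Big)=\cot\frac\theta2-\cot\frac{\tilde\psi(\theta)}2.
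\]
Equivalently,
\[
(1-q)\,\del_q\tilde\psi(\theta)=-\frac{2\sin\frac{\tilde\psi(\theta)-\theta}2\,\sin\frac{\tilde\psi(\theta)}2}{\sin\frac\theta2}.
\]
This remains true at a pole of $R$, where both sides vanish. Therefore $(1-q)\del_q\chi_j=-2K_{ij}$ for $j\ne i$, while $\del_q\chi_i=0$. We obtain
\begin{equation}\label{e:Hprime}
(1-q)H'(q)=-2\sum_{j:j\ne i}K_{ij}\,\del_jG(\chi_1,\dots,\chi_m),
\end{equation}
which is bounded.

The function $q^{\beta/2}(1-q)^{\beta N/2}H(q)$ tends to zero at both ends of $(0,1)$. Integrating its derivative, we get
\[
\int_0^1\Big[(1-q)H'(q)+\frac\beta2\Big(\frac{1-q}q-N\Big)H(q)\Big]q^{\beta/2}(1-q)^{\beta N/2-1}\rd q=0.
\]
Both terms are absolutely integrable, uniformly in $\xi$ and $R$. We substitute \eqref{e:Hprime} and average over $\xi$ and $R$ to obtain \eqref{e:loop}.
\end{proof}

Taking $G=1$ shows that $\bE[\chi'(\theta)]=N$.

\section{Monotonicity of the counting function}

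\subsection{Interpolation between two sizes}\label{s:interp}

For $t\in[0,1]$ and $x\in\bR$ we define
\begin{equation}\label{e:Y}
\theta_t(x)=\frac{2\pi x}{N+t},\qquad Y_t(x)=\frac{\chi(\theta_t(x))+t\,\theta_t(x)}{2\pi}.
\end{equation}
The function $Y_t$ is continuous and strictly increasing, and $Y_t(0)\in[0,1)$. The set $\{x:Y_t(x)\in\bZ\}$ has $\lfloor Y_t(x)\rfloor-\lfloor Y_t(0)\rfloor$ points in $(0,x]$. By Lemma \ref{l:f}(ii), this set has the law of $\Xi_N$ at $t=0$ and the law of $\Xi_{N+1}$ at $t=1$.

The curves $t\mapsto\theta_t(x)$ serve as characteristics for \eqref{e:loop}. Indeed $\del_t\theta_t(x)=-\theta_t(x)/(N+t)$, so that
\begin{equation}\label{e:char}
\del_tY_t(x)=-\frac{\theta_t(x)}{2\pi(N+t)}\Big(\chi'(\theta_t(x))-N\Big).
\end{equation}
The last factor is exactly the one on the left side of \eqref{e:loop}.

Fix $0\le x_1<\dots<x_m\le N$ with $m\ge2$, and $\varphi\in\cL_m$. We put
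\[
\mathbf Y_t=(Y_t(x_1),\dots,Y_t(x_m)),\qquad W(t)=\bE[\varphi(\lfloor\mathbf Y_t\rfloor)].
\]
The vector $\mathbf Y_t$ lies in $[0,N+2]^m$, so $W$ is well defined. By the first condition in \eqref{e:class},
\begin{equation}\label{e:ends}
W(0)=\bE[\varphi(h_N(\mathbf x))],\qquad W(1)=\bE[\varphi(h_{N+1}(\mathbf x))].
\end{equation}
Theorem \ref{t:main} is a consequence of the next proposition.

\begin{proposition}\label{p:mono}
The function $W$ is continuous and nondecreasing on $[0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} and of \eqref{e:count}]
The case $m=1$ is trivial. For $m\ge2$, \eqref{e:main} follows from Proposition \ref{p:mono} and \eqref{e:ends}. Taking $\mathbf x=(0,s)$ and $\varphi(n_1,n_2)=(n_2-n_1-k)_+$, we see that $\bE[(h_N(s)-k)_+]$ is nondecreasing in $N\ge s$ for every integer $k\ge1$.

A stationary process almost surely has no point at a given location. So Theorem \ref{t:limit} implies that $h_N(\mathbf x)$ converges in law to $h_\infty(\mathbf x)$. We have $(n-k)_+=n-k+(k-n)_+$, the last term is bounded for $n\ge0$, and all the means equal $s$. Hence $\bE[(h_N(s)-k)_+]$ increases to $\bE[(h_\infty(s)-k)_+]$.

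Any convex $F:\bZ_{\ge0}\to\bR$ can be written as
\begin{equation}\label{e:convex}
F(n)=F(0)+(F(1)-F(0))\,n+\sum_{k\ge1}c_k(n-k)_+,
\end{equation}
with $c_k=F(k+1)-2F(k)+F(k-1)\ge0$. By monotone convergence, $\bE[F(h_N(s))]$ increases to $\bE[F(h_\infty(s))]$. This proves Theorem \ref{t:count} apart from strictness.

Choosing $F(n)=n^p$ shows that each moment of $h_N(x_m)$ is bounded uniformly in $N\ge x_m$. If $\varphi$ has polynomial growth, the variables $\varphi(h_N(\mathbf x))$ are therefore uniformly integrable. Their expectations converge to $\bE[\varphi(h_\infty(\mathbf x))]$, which completes the proof of Theorem \ref{t:main}.
\end{proof}

The proof of Proposition \ref{p:mono} has three steps. We first replace $\varphi(\lfloor\cdot\rfloor)$ by a smooth function. We then compute the derivative in $t$ from the loop equation. The kernel \eqref{e:K} takes both signs, but in the last step we show that it has the required sign wherever it contributes.

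\begin{proof}[Proof of Proposition \ref{p:mono}]
\emph{Step one: smoothing.}
Let $\rho$ be a smooth probability density supported in $[-1/2,1/2]$. For $0<\e<1$ let $\rho_\e(u)=\e^{-1}\rho(u/\e)$, and define
\[
g_\e(\mathbf y)=\int_{\bR^m}\varphi(\lfloor\mathbf y+\mathbf u\rfloor)\prod_{a=1}^m\rho_\e(u_a)\,\rd\mathbf u,\qquad W_\e(t)=\bE[g_\e(\mathbf Y_t)].
\]
The function $g_\e$ is smooth, and $g_\e(\mathbf y+\mathbf 1)=g_\e(\mathbf y)$. If $u$ has density $\rho_\e$, the derivative in $y$ of $\bP(\lfloor y+u\rfloor\ge k)$ is $\rho_\e(k-y)$. Hence, for $i\ne j$,
\begin{equation}\label{e:mixed}
\del_i\del_jg_\e(\mathbf y)=\sum_{k,l\in\bZ}\rho_\e(k-y_i)\rho_\e(l-y_j)\int\Delta_i\Delta_j\varphi(\mathbf n)\prod_{a\ne i,j}\rho_\e(u_a)\,\rd u_a,
\end{equation}
where $n_i=k-1$, $n_j=l-1$, and $n_a=\lfloor y_a+u_a\rfloor$ for $a\ne i,j$. It follows that
\begin{equation}\label{e:support}
\del_i\del_jg_\e(\mathbf y)\le0,\qquad\text{and}\qquad\del_i\del_jg_\e(\mathbf y)=0\ \text{ if }\ \dist(y_j-y_i,\bZ)>\e.
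\end{equation}

By Lemma \ref{l:palm}, each $Y_t(x_i)$ is uniform modulo $1$. So for fixed $t$, almost surely no coordinate of $\mathbf Y_t$ is an integer. By bounded convergence, $W$ is continuous on $[0,1]$ and $W_\e(t)\to W(t)$ as $\e\to0$.

\medskip
\emph{Step two: the derivative.}
Let $0<t<1$, and abbreviate $\theta_i=\theta_t(x_i)$. For $i<j$ we have $x_j-x_i\le N<N+t$, and hence
\begin{equation}\label{e:window}
a_{ij}:=\theta_j-\theta_i\in(0,2\pi).
\end{equation}
Since $\bE|\chi'(\theta)-N|\le2N$, formula \eqref{e:char} and Fubini's theorem show that $W_\e$ is absolutely continuous, with
\[
W_\e'(t)=-\frac1{2\pi(N+t)}\sum_{i=1}^m\theta_i\,\bE\big[(\chi'(\theta_i)-N)\,\del_ig_\e(\mathbf Y_t)\big]
\]
for almost every $t$. We apply Proposition \ref{p:loop} to the $i$-th term, with
\[
G(\mathbf u)=(\del_ig_\e)\Big(\frac{u_1+t\theta_1}{2\pi},\dots,\frac{u_m+t\theta_m}{2\pi}\Big).
\]
Using $K_{ji}=-K_{ij}$, we get
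\begin{align*}
W_\e'(t)&=-\frac1{\pi^2\beta(N+t)}\sum_{i\ne j}\theta_i\,\bE\big[K_{ij}\,\del_i\del_jg_\e(\mathbf Y_t)\big]\\
&=\frac1{\pi^2\beta(N+t)}\sum_{i<j}a_{ij}\,\bE\big[K_{ij}\,\del_i\del_jg_\e(\mathbf Y_t)\big].
\end{align*}
Write $Z_{ij}=Y_t(x_j)-Y_t(x_i)$. By \eqref{e:Y},
\[
\chi_j-\chi_i=2\pi Z_{ij}-t\,a_{ij},\qquad \psi_j-\psi_i=2\pi Z_{ij}+(1-t)a_{ij}.
\]
Thus $K_{ij}=-\kappa_t(a_{ij},Z_{ij})$, where
\[
\kappa_t(a,y)=\frac{\sin\big(\frac{ta}2-\pi y\big)\,\sin\big(\frac{(1-t)a}2+\pi y\big)}{\sin\frac a2}.
\]
We have arrived at the identity
\begin{equation}\label{e:deriv}
W_\e'(t)=\frac1{\pi^2\beta(N+t)}\sum_{i<j}a_{ij}\,\bE\Big[\kappa_t(a_{ij},Z_{ij})\big(-\del_i\del_jg_\e(\mathbf Y_t)\big)\Big].
\end{equation}

\medskip
\emph{Step three: the sign.}
Fix $0<\delta<1/2$, and let $a_0=2\pi\min_i(x_{i+1}-x_i)/(N+1)$. Suppose that $t\in[\delta,1-\delta]$ and $\pi\e\le\delta a_0/4$. By \eqref{e:window}, $a_0\le a_{ij}<2\pi$. So both $ta_{ij}/2$ and $(1-t)a_{ij}/2$ lie in $[\delta a_0/2,\pi-\delta a_0/2]$.

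The function $\kappa_t(a,y)$ has period $1$ in $y$. For $|y|\le\e$, the arguments of both sines in its numerator lie in $[\delta a_0/4,\pi-\delta a_0/4]$. Its denominator lies in $(0,1]$. Therefore
\begin{equation}\label{e:sign}
\kappa_t(a_{ij},y)\ge\sin^2(\delta a_0/4)>0\qquad\text{whenever }\dist(y,\bZ)\le\e.
\end{equation}
By \eqref{e:support} and \eqref{e:sign}, every term of \eqref{e:deriv} is nonnegative. So $W_\e$ is nondecreasing on $[\delta,1-\delta]$ for all small $\e$. Letting $\e\to0$, the same is true of $W$. Since $\delta$ is arbitrary and $W$ is continuous, the proposition follows.
\end{proof}

\begin{remark}
The following formal computation, which we do not use, relates \eqref{e:deriv} to \eqref{e:FS}. For $\mathbf x=(0,s)$ and large $N$, we have $a_{12}\approx2\pi s/N$ and $\kappa_t(a,0)\approx t(1-t)a/2$. Replacing $\bE[-\del_1\del_2g_\e]$ by $E_\infty''(s)$ and integrating over $t$ gives $E_{N+1}(s)-E_N(s)\approx s^2E_\infty''(s)/(3\beta N^3)$. Summing over $N$ recovers the coefficient in \eqref{e:FS}.
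\end{remark}

\subsection{Strict inequality}\label{s:strict}

\begin{proof}[End of the proof of Theorem \ref{t:count}]
If $F$ is not affine on $\{0,\dots,N+1\}$, then $c_k>0$ in \eqref{e:convex} for some $1\le k\le N$. It is thus enough to prove $W(0)<W(1)$ for $\mathbf x=(0,s)$ and $\varphi(n_1,n_2)=(n_2-n_1-k)_+$, with $1\le k\le N$.

In this case $\Delta_1\Delta_2\varphi(\mathbf n)$ equals $-1$ if $n_2-n_1=k$, and vanishes otherwise. So \eqref{e:mixed} becomes
\[
-\del_1\del_2g_\e(y_1,y_2)=\sum_{l\in\bZ}\rho_\e(l-y_1)\,\rho_\e(l+k-y_2).
\]
Let $Z_t=Y_t(s)-Y_t(0)$. By Lemma \ref{l:palm}, $Y_t(0)=\chi(0)/2\pi$ is uniform on $[0,1)$ and independent of $Z_t$. Hence
\[
\bE[-\del_1\del_2g_\e(\mathbf Y_t)]=\bE[r_\e(Z_t-k)],\qquad r_\e(v)=\int\rho_\e(u)\rho_\e(u-v)\,\rd u,
\]
and $r_\e$ is a probability density supported in $[-\e,\e]$. By \eqref{e:deriv} and \eqref{e:sign} with $\delta=1/4$, there is a constant $c=c(\beta,N,s)>0$ such that, for all small $\e$,
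\begin{equation}\label{e:lower}
W_\e(3/4)-W_\e(1/4)\ge c\,\bE\Big[\int_{1/4}^{3/4}r_\e(Z_t-k)\,\rd t\Big].
\end{equation}

Consider the event $A=\{Z_{3/4}<k<Z_{1/4}\}$. On $A$, the smooth path $t\mapsto Z_t$ crosses $[k-\e,k+\e]$ once $\e$ is small. The integral in \eqref{e:lower} is then at least $1/\max_t|\del_tZ_t|$, which is positive and does not depend on $\e$. By Fatou's lemma, $\bP(A)>0$ implies $W(3/4)>W(1/4)$, and hence $W(1)>W(0)$ by Proposition \ref{p:mono}.

The event $A$ is an open condition on $f$. By Lemma \ref{l:f}(iii), it remains to find one Blaschke product of degree $N$ which satisfies it. Note that $0<\theta_{3/4}(s)<\theta_{1/4}(s)<2\pi$. Choose angles $\gamma_1,\dots,\gamma_N$ so that $k-1$ of them lie in $(0,\theta_{3/4}(s))$, one lies in $(\theta_{3/4}(s),\theta_{1/4}(s))$, and $N-k$ lie in $(\theta_{1/4}(s),2\pi)$. Let $f$ have the zeros $(1-\eta)e^{\ri\gamma_l}$. As $\eta\to0$, the measure $\chi'(\theta)\rd\theta$ converges weakly to $2\pi\sum_l\delta_{\gamma_l}$. Consequently
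\[
Z_{1/4}\to k+\frac s{4N+1}>k,\qquad Z_{3/4}\to k-1+\frac{3s}{4N+3}<k.
\]
So $A$ holds for small $\eta$, and the proof is complete.
\end{proof}

\subsection{Spacings and discrepancy}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:spacing}]
Let $(X_j)_{j\in\bZ}$ be the ordered points of $\Xi_M$, where $1\le M\le\infty$. For $x\in\bR$ and $s\ge0$,
\[
\big(k-|\Xi_M\cap(x,x+s]|\big)_+=\big|\{j:\ X_j\le x<X_{j+k}-s\}\big|.
\]
A given index $j$ is counted for a set of $x$ of length $(X_{j+k}-X_j-s)_+$. Since $\Xi_M$ is stationary with unit intensity, Campbell's formula gives
\begin{equation}\label{e:dual}
\bE[(S_{M,k}-s)_+]=\bE[(k-h_M(s))_+].
\end{equation}
In particular $\bE[S_{M,k}]=k$.

For $0<s\le N$, Theorem \ref{t:count} shows that \eqref{e:dual} is strictly larger for $M=N+1$ than for $M=N$. For $s>N$, it vanishes when $M=N$, because $S_{N,k}\le N$ for $k\le N$. Hence, for every $s\ge0$, the quantity \eqref{e:dual} is nondecreasing in $M\ge k$ and converges to its value at $M=\infty$. As the means agree, the same holds for $\bE[(s-S_{M,k})_+]$.

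A convex function on $(0,\infty)$ is the sum of an affine function and a nonnegative mixture of the functions $(y-s)_+$, $s>k$, and $(s-y)_+$, $0<s\le k$. This gives the two inequalities. The strict inequality for the variances follows from $\bE[S_{M,k}^2]=2\int_0^\infty\bE[(S_{M,k}-s)_+]\,\rd s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:disc}]
By monotone approximation we may assume that $F$ is Lipschitz. For $\mathbf u\in\bR^m$ let $\osc\mathbf u=\max_iu_i-\min_iu_i$. We claim that
\begin{equation}\label{e:osc}
F(\osc(\mathbf u\vee\mathbf v))+F(\osc(\mathbf u\wedge\mathbf v))\le F(\osc\mathbf u)+F(\osc\mathbf v).
\end{equation}
Let $a,b$ be the largest and smallest coordinates of $\mathbf u$, and let $a',b'$ be those of $\mathbf v$. Then
\[
\osc(\mathbf u\vee\mathbf v)\le(a\vee a')-(b\vee b'),\qquad \osc(\mathbf u\wedge\mathbf v)\le(a\wedge a')-(b\wedge b').
\]
The two right sides have the same sum as $a-b$ and $a'-b'$, and each lies between these two numbers. Since $F$ is nondecreasing and convex, \eqref{e:osc} follows.

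Thus $\varphi(\mathbf n)=F(\osc(\mathbf n-\mathbf x))$ belongs to $\cL_m$ and has linear growth. We apply Theorem \ref{t:main} along an increasing sequence of finite sets $\{x_1,\dots,x_m\}\subset[0,s]$ which contain $s$ and have dense union. By right continuity, $\osc(h_M(\mathbf x)-\mathbf x)$ increases to $D_M(s)$ for each $M\le\infty$. The corollary follows by monotone convergence.
\end{proof}

\end{document}
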